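\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\def\a{\alpha}
\def\s{\sigma}
\def\e{\varepsilon}

\begin{document}

\title[Potential operators]{Sharp $L^p-L^q$ estimates for potential operators\\
associated with sectorial and Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize $L^p-L^q$ boundedness of the negative powers $L^{-\s}$ of an arbitrary sectorial
operator. Neither positivity nor self-adjointness is assumed, and the result extends to Lorentz,
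weighted and general real interpolation spaces. For Schr\"odinger operators with magnetic fields and
complex potentials we deduce that the admissible $1<p,q<\infty$ depend only on the singular values of
$L$. In particular, if $1/r=1/q-1/p>0$, then $L^{-\s}$ is $L^p-L^q$ bounded if and only if $L^{-1}$ is in
the Schatten class of order $\s r+d/2$. We obtain explicit criteria for all polynomial fields with
$\re V\ge0$, and for the Laguerre and Dunkl oscillators in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

By the Hardy-Littlewood-Sobolev theorem, the Riesz potential $(-\Delta)^{-\s}$ on $\R^d$ is $L^p-L^q$
bounded, $1<p,q<\infty$, exactly on the line $1/p-1/q=2\s/d$. A confining potential changes the
picture. Bongioanni and Torrea \cite{BT} proved $L^p-L^q$ bounds for negative powers of the harmonic
oscillator in a whole strip around the diagonal, and Nowak and Stempak \cite{NS2} showed that this strip is
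optimal. In \cite{NS3}, continuing \cite{NS1}, they found the optimal regions for one-dimensional Laguerre
and Dunkl-Laguerre expansions. Strips appear again, with the critical line included when $p<q$ and
excluded when $q<p$. Their proofs rest on sharp pointwise bounds for explicitly known kernels.

For $p<q$ there is a general explanation. Varopoulos \cite{Va} showed that for symmetric sub-Markovian
semigroups the $L^p-L^q$ boundedness of $L^{-\s}$ is equivalent to ultracontractivity. See Coulhon
\cite{Co} for analytic semigroups, and Yoshikawa \cite{Yo} and Komatsu \cite{Ko} for earlier abstract
embedding theorems. For $q<p$ the general criteria known to us depend on positivity. Bucur and Buttazzo
\cite{BB} and Brasco and Ruffini \cite{BR} characterized first order Sobolev embeddings by integrability
of the torsion function, and Verbitsky \cite{Ve} treated positive kernels obeying a weak maximum principle.
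Magnetic fields and complex potentials are out of reach of such methods, since they may confine through
oscillation alone.

In this paper we solve the problem for every sectorial operator. Inside any interval of exponents on which
$L$ is sectorial, and for any integer $n>\s$, we prove that
\begin{equation}\label{i1}
\|L^{-\s}\|_{p\to q}\simeq\Big\|\Big(2^{j\s}\big\|(I+2^jL)^{-n}\big\|_{p\to q}\Big)_{j\in\Z}\Big\|_{\ell^r},
\qquad \frac1r=\Big(\frac1q-\frac1p\Big)_+ .
\end{equation}
Moreover, for $p\ne q$ boundedness depends only on the ratio $\s/(1/q-1/p)$. This accounts for the strips.
The two critical lines behave differently because a nonzero constant sequence belongs to $\ell^r$ only when
$r=\infty$. The result holds on any Banach couple (Theorem \ref{thm:gen}). It therefore also applies to
weak type bounds, two-weight bounds and Laplace-Stieltjes multipliers, the three questions raised in the
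introduction of \cite{NS3}.

Our second result evaluates the right-hand side of \eqref{i1} under a mere upper bound for the heat kernel
(Theorem \ref{thm:sing}). If $e^{-tL}$ is dominated by the heat semigroup of $\R^d$ and $s_j$ are the
singular values of $L$, then
\begin{equation}\label{i2}
\|L^{-\s}\|_{p\to q}\simeq\bigg(\sum_j s_j^{-\s r-d/2}\bigg)^{1/r},\qquad 1<q<p<\infty .
\end{equation}
For Schr\"odinger operators the constants are independent of the domain, the potential and the magnetic
field. In the self-adjoint case the spectrum thus determines all these norms up to constants. We then make
the criteria explicit for polynomial fields (Theorem \ref{thm:pol}), and for the Laguerre and Dunkl
oscillators (Theorem \ref{thm:lag}).

The new content of \eqref{i1} lies in the case $r<\infty$, and more generally in the case $c<\infty$ of
Theorem \ref{thm:gen}. When $p<q$ the estimate is a version of the classical results quoted above. Two known
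devices enter our proof. One is the iteration of interpolated bounds, which is close to the extrapolation
arguments of \cite{Co}. The other is the gain of off-diagonal decay by perturbing exponents, as in Keel and
Tao \cite{KT}. We do not treat the boundary of the range of sectoriality, in particular the exponents $1$
and $\infty$, and we do not seek best constants.

Section \ref{sec:prel} describes the settings and states the theorems. Section \ref{sec:res} contains the
estimates of resolvent powers and semigroups, and the theorems are proved in Section \ref{sec:LpLq}.

The notation $U\lesssim V$ stands for $U\le CV$, where $C$ depends only on the exponents and on the
constants in the hypotheses, and $U\simeq V$ stands for $U\lesssim V\lesssim U$. All norms may take the value
$\infty$. We abbreviate $\|T\|_{L^p\to L^q}$ to $\|T\|_{p\to q}$.

\section{Preliminaries and statement of results}\label{sec:prel}

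We pass from the abstract setting to concrete ones. Our references for real interpolation and for sectorial
operators are \cite{BL} and \cite{Ha}. Throughout, $\s>0$, $1\le a,b\le\infty$, and
$$
\frac1c=\Big(\frac1b-\frac1a\Big)_+,\qquad \frac1r=\Big(\frac1q-\frac1p\Big)_+ .
$$

\subsection{General setting}
Let $(X_0,X_1)$ be a couple of complex Banach spaces with $X_0\cap X_1\neq\{0\}$, and put
$$
K(s,f)=\inf_{f=f_0+f_1}\big(\|f_0\|_{X_0}+s\|f_1\|_{X_1}\big),\qquad
J(s,f)=\max\big(\|f\|_{X_0},s\|f\|_{X_1}\big).
$$
For $0<\theta<1$ the space $X_{\theta,a}$ has the norm $\|(2^{-k\theta}K(2^k,f))_{k\in\Z}\|_{\ell^a}$. An
\emph{operator on the couple} is a linear map $T$ of $X_0+X_1$ which is bounded on $X_0$ and on $X_1$. We
write $\|T\|$ for the larger of the two norms.

An injective closed operator $L$ in $X_0+X_1$ is called \emph{sectorial on the couple} if the resolvents
$$
R_t=(I+tL)^{-1},\qquad t>0,
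$$
exist and are uniformly bounded operators on the couple. It is called \emph{analytic} if the same holds for
complex $t$ in a sector $|\arg t|<\phi$ with $\phi>\pi/2$. The power $L^{-\s}$ is given by the usual
calculus of sectorial operators in $X_0+X_1$. By $\|L^{-\s}\|_{X\to Y}$ we mean the supremum of
$\|L^{-\s}f\|_Y$ over $f\in X\cap\Dom L^{-\s}$ with $\|f\|_X\le1$.

\begin{thm}\label{thm:gen}
Let $L$ be sectorial on $(X_0,X_1)$, let $\theta,\eta\in(0,1)$ be distinct, and let $n>\s$ be an integer.
Put $X=X_{\theta,a}$ and $Y=X_{\eta,b}$.
\begin{itemize}
\item[(a)] For any $1\le a_0,b_0\le\infty$,
\begin{equation}\label{main}
\|L^{-\s}\|_{X\to Y}\simeq
\Big\|\Big(2^{j\s}\|R_{2^j}^n\|_{X_{\theta,a_0}\to X_{\eta,b_0}}\Big)_{j\in\Z}\Big\|_{\ell^c}.
\end{equation}
If these quantities are finite, then $X\subset\Dom L^{-\s}$.
\item[(b)] If $L$ is analytic, then \eqref{main} holds with $e^{-2^jL}$ in place of $R^n_{2^j}$. Moreover,
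$$
\Big\|\int_0^\infty e^{-tL}\,d\varrho(t)\Big\|_{X\to Y}\lesssim\|L^{-\s}\|_{X\to Y}
$$
for every complex Radon measure $\varrho$ such that $|\varrho|((0,t])\le t^\s$, $t>0$.
\item[(c)] Let $\kappa>0$, $\theta_1,\eta_1\in(0,1)$ and $1\le a_1,b_1\le\infty$ satisfy
$\eta_1-\theta_1=\kappa(\eta-\theta)$ and $(1/b_1-1/a_1)_+=\kappa/c$. Then
$$
\|L^{-\kappa\s}\|_{X_{\theta_1,a_1}\to X_{\eta_1,b_1}}\simeq\|L^{-\s}\|_{X\to Y}^{\kappa}.
$$
\end{itemize}
\end{thm}

Notice that (c) does not require bounded imaginary powers. We next specialize to function spaces over a
$\sigma$-finite measure space. For a weight $w$ with values in $(0,\infty)$, let $L^p_w$ have the norm
$\|fw\|_p$.

\begin{cor}\label{cor}
Let $n>\s$ be an integer.
\begin{itemize}
\item[(a)] Let $L$ be sectorial on $(L^{p_0},L^{p_1})$, where $1\le p_0<p,q<p_1\le\infty$ and $p\ne q$. Then
$$
\|L^{-\s}\|_{L^{p,a}\to L^{q,b}}\simeq\big\|\big(2^{j\s}\|R^n_{2^j}\|_{p\to q}\big)_{j}\big\|_{\ell^c}.
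$$
In particular \eqref{i1} holds. Whether $L^{-\s}$ is $L^p-L^q$ bounded depends only on $\s/(1/q-1/p)$.
\item[(b)] Let $1<p,q<\infty$ and let $v,w$ be weights. Put $Z_s=L^{p(s)}_{v^{1-s}w^s}$, where
$1/p(s)=(1-s)/p+s/q$. If $L$ is sectorial on $(Z_{-\e},Z_{1+\e})$ for some $\e>0$ with
$1\le p(-\e),p(1+\e)<\infty$, then
$$
\|L^{-\s}\|_{L^p_v\to L^q_w}\simeq\big\|\big(2^{j\s}\|R^n_{2^j}\|_{L^p_v\to L^q_w}\big)_{j}\big\|_{\ell^r}.
$$
\end{itemize}
If $L$ is analytic, one may replace $R_{2^j}^n$ by $e^{-2^jL}$ in both parts.
\end{cor}

Part (b) with $v=w=1$ includes the case $p=q$ of \eqref{i1}.

\subsection{Setting of heat kernel bounds}\label{ssec:heat}
Let $\Omega$ be a metric space with a nonzero Borel measure $\mu$ such that $\mu(B(x,\rho))\lesssim\rho^d$
for all $x\in\Omega$ and $\rho>0$. Assume that $-L$ generates a $C_0$-semigroup on $L^2(\mu)$ whose kernel
satisfies, for some $\nu,\e_0>0$,
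\begin{equation}\label{hk}
|e^{-tL}(x,y)|\lesssim t^{-\nu}\big(1+t^{-\nu/d}\dist(x,y)\big)^{-d-\e_0},\qquad t>0 .
\end{equation}
This holds with $\nu=d/2$ if $\Omega\subset\R^d$ and $|e^{-tL}f|\le e^{t\Delta}|f|$. The main example is the
Dirichlet realization of a magnetic Schr\"odinger operator with a non-negative potential in an arbitrary open
set, see \cite{Ou}. Complex potentials are covered in Section \ref{ssec:pol}. The operators $(-\Delta)^s+V$
with $0<s<1$ and $0\le V\in L^1_{\rm loc}(\R^d)$ satisfy \eqref{hk} with $\nu=d/(2s)$.

By \eqref{hk} and interpolation, $e^{-tL}$ is a bounded $C_0$-semigroup on every $L^p$, $1<p<\infty$, and
$\|e^{-tL}\|_{p\to\infty}\to0$ as $t\to\infty$. Hence $L$ is injective and sectorial on each couple
$(L^{p_0},L^{p_1})$ with $1<p_0,p_1<\infty$. Define
$$
\N(\lambda)=\sup\big\{\dim E:\ E\subset\Dom_{L^2}L\ \textrm{a subspace},\
\|Lu\|_2\le\lambda\|u\|_2\ \textrm{for}\ u\in E\big\},
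$$
and let $s_j=\inf\{\lambda>0:\N(\lambda)\ge j\}$, $j\ge1$, be the singular values of $L$. The sum
$\sum_js_j^{-\beta}$ is finite exactly when $L^{-1}$ belongs to the Schatten class $\mathcal S_\beta$.

\begin{thm}\label{thm:sing}
Assume \eqref{hk} and let $1<p,q<\infty$.
\begin{itemize}
\item[(a)] If $q<p$, then $L^{-\s}$ is $L^p-L^q$ bounded if and only if $L^{-1}\in\mathcal S_{\s r+\nu}$, and
$$
\|L^{-\s}\|_{p\to q}^r\simeq\sum_js_j^{-\s r-\nu}.
$$
More generally,
$\|L^{-\s}\|_{L^{p,a}\to L^{q,b}}\simeq\big\|t^\s\big(t^\nu\N(1/t)\big)^{1/r}\big\|_{L^c((0,\infty),dt/t)}$.
\item[(b)] Let $p\le q$ and $\beta=\s-\nu(1/p-1/q)$. If $\beta<0$, then $L^{-\s}$ is not $L^p-L^q$ bounded. If
$\beta\ge0$, then $\|L^{-\s}\|_{p\to q}\simeq s_1^{-\beta}$, where $0^0=1$.
\end{itemize}
\end{thm}

The proof of (a) compares the $L^\infty-L^1$ norm of a resolvent power with a trace. For the Dirichlet
Laplacian, comparisons of the heat content with the heat trace go back to van den Berg and Davies \cite{BD}.

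\subsection{Polynomial Schr\"odinger setting}\label{ssec:pol}
Let $A_1,\dots,A_d$ be real polynomials on $\R^d$ and let $V$ be a complex polynomial with $\re V\ge0$. Put
$\Pi_j=\partial_j-iA_j$ and $B_{jk}=\partial_jA_k-\partial_kA_j$. The closure of
$$
L=-\sum_{j=1}^d\Pi_j^2+V
$$
from $C_c^\infty(\R^d)$ is maximal accretive, see \cite[Section 2.2]{HN}. Trotter's formula and the
diamagnetic inequality give $|e^{-tL}f|\le e^{t\Delta}|f|$, so \eqref{hk} holds with $\nu=d/2$. Let
$$
\mm(x)=\sum_{\gamma}\Big(|\partial^\gamma V(x)|+\sum_{j<k}|\partial^\gamma B_{jk}(x)|\Big)^{2/(|\gamma|+2)},
$$
where $\gamma$ runs over all multi-indices.

\begin{thm}\label{thm:pol}
For $1<q<p<\infty$,
$$
\|L^{-\s}\|_{p\to q}\simeq\|\mm^{-\s}\|_{L^r(\R^d)} .
$$
For $1<p\le q<\infty$, Theorem \ref{thm:sing} (b) applies with $s_1\simeq\inf\mm$. The constants depend on
$A$ and $V$ only through their degrees.
\end{thm}

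Thus for $q<p$ boundedness holds exactly when
\begin{itemize}
\item $\s r>d/2$, for $-\Delta+|x|^2$ on $\R^d$, in agreement with \cite{BT,NS2};
\item $\s r>1/2$, for $-\Delta+x_1^2x_2^2$ on $\R^2$;
\item $\s r>1$, for the magnetic Laplacian on $\R^2$ with $B_{12}=x_1x_2$;
\item $\s r>1$, for the complex Airy operator $-d^2/dx^2+ix$ on $\R$.
\end{itemize}
In the last example $e^{-tL}$ is a convolution operator composed with modulations, so it is never $L^p-L^q$
bounded with $q<p$. Hence analyticity cannot be dropped from Theorem \ref{thm:gen} (b). This operator has
empty spectrum, so eigenvalues cannot replace singular values in \eqref{i2} either.

Control of the spectrum by functions like $\mm$ is a well-known idea. See \cite{Fe,Sh} for the self-adjoint
case, and \cite{AH,HN} for Schatten class and maximal estimates with complex potentials. Sufficient conditions
for anharmonic oscillators in the range $p\le2\le q$ are given in \cite{CK}.

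\subsection{Laguerre and Dunkl settings}\label{ssec:lag}
For $\a\in(-1,\infty)^d$, the Laguerre operator of convolution type is
$$
L=-\Delta-\sum_{i=1}^d\frac{2\a_i+1}{x_i}\partial_i+|x|^2
$$
on $(0,\infty)^d$ with the measure $\prod_ix_i^{2\a_i+1}dx$. We take the self-adjoint realization diagonalized
by the Laguerre functions, as in \cite{NS1}, and put
$$
\nu_+=\sum_i(\a_i+1),\qquad \nu_-=\sum_i\max(\a_i+1,-\a_i).
$$
The Dunkl oscillator is $L=-\Delta_k+|x|^2$ on $\R^d$ with the measure
$\prod_{\xi\in\mathcal R}|\langle\xi,x\rangle|^{k(\xi)}dx$. Here $\mathcal R$ is any reduced root system and
$k\ge0$ is a multiplicity function, see \cite{Ro}. In this case we put
$\nu_+=\nu_-=(d+\sum_{\xi\in\mathcal R}k(\xi))/2$.

\begin{thm}\label{thm:lag}
Let $1<p,q<\infty$ and $p\ne q$. In both settings $L^{-\s}$ is bounded from $L^{p,a}$ to $L^{q,b}$ if and only
if
$$
\frac1p-\frac{\s}{\nu_-}\le\frac1q\le\frac1p+\frac{\s}{\nu_+},
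$$
and $a\le b$ whenever one of these inequalities is an equality.
\end{thm}

For $d=1$, $a=p$ and $b=q$ this agrees with \cite[Theorems 2.2 and 2.6 (a)]{NS3}. The change at $\a=-1/2$
observed there is the change in the order of $\|e^{-tL}\|_{1\to\infty}$ as $t\to0$.

\section{Estimates of the resolvent powers}\label{sec:res}

We start with two lemmas in the general setting. Fix distinct $\theta,\eta\in(0,1)$ and put
$\delta=\eta-\theta$, which may have either sign. To an operator $T$ on the couple we attach the matrix
$$
[T](k,l)=\sup\big\{K(2^l,Tf):\ f\in X_0\cap X_1,\ J(2^k,f)\le1\big\},\qquad k,l\in\Z,
$$
and the number
$$
\omega(T)=\sup_{k,l}2^{k\theta-l\eta}[T](k,l).
$$
The elementary inequality
\begin{equation}\label{KJ}
K(2^l,f)\le\min(1,2^{l-k})\,J(2^k,f)
\end{equation}
gives $[T](k,l)\le\|T\|\min(1,2^{l-k})$. It also gives $\|f\|_{X_{\theta,a}}\lesssim2^{-k\theta}J(2^k,f)$,
whence
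\begin{equation}\label{om}
\omega(T)\lesssim\|T\|_{X_{\theta,a}\to X_{\eta,b}} .
\end{equation}
By the fundamental lemma of interpolation theory \cite[Lemma 3.3.2]{BL}, any element $f$ of a space
$X_{\vartheta,\infty}$, $0<\vartheta<1$, is the sum in $X_0+X_1$ of a series $\sum_kf_k$ with
$J(2^k,f_k)\le4K(2^k,f)$. For such $f$, and for operators $S,T$ on the couple, it follows that
\begin{align}
K(2^l,Tf)&\le4\sum_k[T](k,l)\,K(2^k,f),\label{act}\\
[ST](k,l)&\le4\sum_i[T](k,i)\,[S](i,l).\label{prod}
\end{align}

The next lemma is the key to Theorem \ref{thm:gen}. It says that the matrix of a fixed power of $T$
concentrates near one diagonal entry, whose position is determined by $\omega(T)$.

\begin{lem}\label{lem:conc}
Let $\theta_1,\eta_1\in(0,1)$ with $\eta_1-\theta_1=\kappa\delta$, $\kappa>0$. For every sufficiently large
integer $m$ there is $\e>0$ with the following property. If $\|T\|\lesssim1$ and $\omega(T)\le2^{-z\delta}$
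for some $z\in\R$, then
\begin{equation}\label{conc}
2^{k\theta_1-l\eta_1}[T^m](k,l)\lesssim2^{-z\kappa\delta}\,2^{-\e|k-z|-\e|l-z|},\qquad k,l\in\Z .
\end{equation}
In particular, $\|T^m\|_{X_{\theta_1,a}\to X_{\eta_1,b}}\lesssim\omega(T)^\kappa$ for all $a,b$.
\end{lem}

\begin{proof}
Consider the estimate
\begin{equation}\label{tri}
[T](k,l)\lesssim2^{y(l-z)-x(k-z)},\qquad k,l\in\Z .
\end{equation}
It holds for $(x,y)=(0,0)$ and $(x,y)=(1,1)$ by \eqref{KJ}, and for $(x,y)=(\theta,\eta)$ by assumption.
Taking geometric means, we get \eqref{tri} in the triangle with these vertices.

Let $\vartheta_i=\theta_1+i\kappa\delta/m$, $0\le i\le m$. The points $(\vartheta_{i-1},\vartheta_i)$ lie
strictly on the same side of the diagonal as $(\theta,\eta)$, within $O(1/m)$ of a fixed compact part of the
open diagonal. So for large $m$ they are interior points of the triangle. Choose $\e$ such that all the points
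$(\vartheta_{i-1}\pm\e,\vartheta_i\pm\e)$ are in the triangle. Using \eqref{tri} with the best choice of the
two signs, we obtain
$$
2^{\vartheta_{i-1}(k-z)-\vartheta_i(l-z)}[T](k,l)\lesssim2^{-\e|k-z|-\e|l-z|},\qquad 1\le i\le m .
$$
Now multiply these $m$ bounds according to \eqref{prod}. The weights at the intermediate indices cancel, and
the sums over these indices are bounded uniformly in $z$. The result is \eqref{conc}. Summing it in $k$ and
$l$ and using \eqref{act} gives the last assertion.
\end{proof}

In the following lemma $\langle T\rangle$ denotes either $\omega(T)$ or
$\|T\|_{X_{\theta,a}\to X_{\eta,b}}$. Both satisfy $\langle ST\rangle\le\|S\|\langle T\rangle$ and
Minkowski's integral inequality.

\begin{lem}\label{lem:pow}
Let $L$ be sectorial on the couple and let $N\ge n\ge1$ be integers. Then
$\langle R^n_s\rangle\simeq\langle R^n_t\rangle$ for $t/2\le s\le2t$, and
$$
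\langle R_t^N\rangle\lesssim\langle R_t^n\rangle\lesssim\sum_{i\ge0}2^{-in}\langle R^N_{2^{-i}t}\rangle,
\qquad t>0 .
$$
If $L$ is analytic, then also
$\langle e^{-tL}\rangle\lesssim\langle R_t^n\rangle\lesssim\sum_{i\ge0}2^{-in}\langle e^{-2^{-i}tL}\rangle$.
\end{lem}

\begin{proof}
The resolvent identity reads $R_t=\big(\frac st+(1-\frac st)R_t\big)R_s$. This gives the first claim, and
shows that $\frac d{ds}(sR_s)=R_s^2$. Consequently,
$$
t^nR^n_t=n\int_0^ts^{n-1}R_s^{n+1}\,ds .
$$
This proves the upper bound for $N=n+1$. It extends to larger $N$ by iteration, because the geometric
sequences arising in the later steps decay faster than $2^{-in}$. The lower bound is obvious.

In the analytic case the operators $(I+tL)^ne^{-tL}$ are uniformly bounded on the couple, so
$\langle e^{-tL}\rangle\lesssim\langle R^n_t\rangle$. The remaining bound follows from
\begin{equation}\label{lap}
R_t^n=\frac1{\Gamma(n)}\int_0^\infty e^{-stL}s^{n-1}e^{-s}\,ds,
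\end{equation}
since $\langle e^{-t_2L}\rangle\lesssim\langle e^{-t_1L}\rangle$ for $t_2\ge t_1$.
\end{proof}

\subsection{Estimates under a heat kernel bound}
We now work in the setting of Section~\ref{ssec:heat}.

\begin{lem}\label{lem:heat}
Let $1<p,q<\infty$ and $\Lambda>0$. For every sufficiently large integer $n$ there is $\tau>0$ such that the
following estimates hold uniformly in $t>0$.
\begin{itemize}
\item[(a)] If $q<p$, then
$$
t^\nu\N(\tau/t)\lesssim\|R^n_t\|^r_{p\to q}\lesssim t^\nu\sum_{i\ge0}2^{-i\Lambda}\N(2^i/t).
$$
\item[(b)] If $p\le q$, then
$$
\chi_{\{ts_1<\tau\}}\lesssim t^{\nu(1/p-1/q)}\|R^n_t\|_{p\to q}\lesssim(1+ts_1)^{-\Lambda}.
$$
\end{itemize}
\end{lem}

\begin{proof}
We first record three facts.

For an integer $N>\nu$, formula \eqref{lap} shows that the kernel $R^N_t(x,y)$ obeys the bound \eqref{hk}. Let
$$
g(x,y)=t^{-\nu}\big(1+t^{-\nu/d}\dist(x,y)\big)^{-d-\e_0/2}.
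$$
The integrals of $g$ in either variable are bounded. So for $1\le p_1\le p_2\le\infty$ the operator with kernel
$g$ has $L^{p_1}-L^{p_2}$ norm $\lesssim t^{-\nu(1/p_1-1/p_2)}$, and the same is true of $R^N_t$. Fix an
integer $\ell$ with $(1-2/\ell)(d+\e_0)\ge d+\e_0/2$. Taking a geometric mean, we see that at any point
$(x,y)$ and for any $H\ge0$,
\begin{equation}\label{gm}
|R^N_t(x,y)|\lesssim t^{-\nu}H\quad\Longrightarrow\quad|R^N_t(x,y)|\lesssim H^{2/\ell}g(x,y).
\end{equation}

Next, since $tLR_t=I-R_t$,
\begin{equation}\label{LR}
\|LR_tf\|_2\lesssim t^{-1}\|f\|_2 .
\end{equation}

Finally, let $e_1,\dots,e_D$ be an orthonormal basis of a subspace on which $\|Lu\|_2\le(\tau/t)\|u\|_2$. We
have $u-R^N_tu=\sum_{i=1}^NR_t^i\,tLu$. Therefore, if $\tau$ is small enough depending on $N>\nu$,
\begin{equation}\label{low}
\|R^N_te_i-e_i\|_2\le\frac12,\qquad F(x):=\sum_{i=1}^D|R^N_te_i(x)|^2\lesssim t^{-\nu}.
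\end{equation}
The second bound is Bessel's inequality applied to $R_t^N(x,\cdot)$.

It is enough to prove each upper bound for one value of $n$.

\noindent\textbf{Step 1: the upper bound in (a).}
Take $N>\max(\nu,\Lambda/2)$ and put
$$
h(x)=t^\nu\int_\Omega|R^N_t(x,y)|^2\,d\mu(y).
$$
By the Cauchy-Schwarz inequality, $|R_t^{2N}(x,y)|\lesssim t^{-\nu}h(x)^{1/2}$. Hence \eqref{gm} gives
$|R^{2N}_t(x,y)|\lesssim h(x)^{1/\ell}g(x,y)$. For $n=2N\ell$, the inequality between the geometric and
arithmetic means yields
$$
\iint|R^n_t(x,y)|\,d\mu\,d\mu\lesssim\int_{\Omega^{\ell+1}}\prod_{i=1}^{\ell}h(x_{i-1})^{1/\ell}g(x_{i-1},x_i)
\lesssim\int_\Omega h\,d\mu=t^\nu\|R^N_t\|^2_{\mathcal S_2}.
$$
By H\"older's inequality for Schatten norms, $\|R^N_t\|^2_{\mathcal S_2}\le\|R_t\|_{\mathcal S_{2N}}^{2N}$. If
$\|R_tf\|_2\ge\rho\|f\|_2$ on a subspace, then \eqref{LR} gives $\|Lu\|_2\le C(t\rho)^{-1}\|u\|_2$ on its image
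under $R_t$. So this subspace has dimension at most $\N(C/(t\rho))$, and
$$
\|R_t\|^{2N}_{\mathcal S_{2N}}\lesssim\sum_{i\ge0}2^{-2Ni}\N(2^i/t).
$$
We have thus bounded $\|R^n_t\|_{\infty\to1}$ by the right-hand side in (a). Riesz-Thorin interpolation with
the bound on a suitable $L^s$ gives $\|R^n_t\|^r_{p\to q}\lesssim\|R^n_t\|_{\infty\to1}$.

\noindent\textbf{Step 2: the lower bound in (a).}
Apply Lemma \ref{lem:conc} and \eqref{om} on a couple $(L^{p_0},L^{p_1})$ such that the interval
$(p_0,p_1)$ contains $p$, $q$, $4/3$ and $2$. We get
$\|R_t^{N}\|^4_{2\to4/3}\lesssim\|R^n_t\|_{p\to q}^r$ with $N=mn>\nu$. By \eqref{low} and Khintchine's
inequality for independent random signs $\epsilon_i$,
$$
\frac D4\le\int F\,d\mu\lesssim t^{-\nu/3}\int F^{2/3}d\mu
\lesssim t^{-\nu/3}\,\mathbb E\Big\|R^N_t\sum_i\epsilon_ie_i\Big\|_{4/3}^{4/3}
\le t^{-\nu/3}D^{2/3}\|R^N_t\|_{2\to4/3}^{4/3}.
$$
Thus $t^\nu D\lesssim\|R^N_t\|^4_{2\to4/3}$. Here $D$ is any positive integer not exceeding $\N(\tau/t)$.

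\noindent\textbf{Step 3: the bounds in (b).}
By \eqref{LR} we have $\|R_t\|_{2\to2}\lesssim(1+ts_1)^{-1}$. For $N>\nu$ and $j\ge1$ it follows that
$$
\|R_t^{2N+j}\|_{1\to\infty}\le\|R^N_t\|_{2\to\infty}\|R_t\|^j_{2\to2}\|R^N_t\|_{1\to2}
\lesssim t^{-\nu}(1+ts_1)^{-j}.
$$
With $j\ge\ell\Lambda/2$, the upper bound now follows from \eqref{gm}.

For the lower bound let $n>\nu$, $ts_1<\tau$ and $H=t^\nu\|R^{3n}_t\|_{1\to\infty}$. By \eqref{low} with $D=1$,
and by \eqref{gm}, we have $1/2\le\|R_t^{3n}\|_{2\to2}\lesssim H^{2/\ell}$. Therefore
$$
1\lesssim H\le t^\nu\|R^n_t\|_{q\to\infty}\|R^n_t\|_{p\to q}\|R^n_t\|_{1\to p}
\lesssim t^{\nu(1/p-1/q)}\|R^n_t\|_{p\to q}.
$$
This completes the proof.
\end{proof}

\subsection{Estimates of the singular values for polynomial fields}
Let $L$ be as in Section \ref{ssec:pol}.

\begin{lem}\label{lem:pol}
There is a constant $C$, depending only on $d$ and the degrees of $A$ and $V$, such that
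$$
C^{-1}\lambda^{d/2}\big|\{\mm\le\lambda/C\}\big|\le\N(\lambda)\le C\lambda^{d/2}\big|\{\mm\le C\lambda\}\big|,
\qquad\lambda>0 .
$$
\end{lem}

\begin{proof}
A dilation turns $L/\lambda$ into an operator of the same form and degrees, with $\mm$ replaced by
$\mm(\lambda^{-1/2}\,\cdot)/\lambda$. So it suffices to prove
\begin{equation}\label{unit}
|\{\mm\le1\}|\le\N(C)\qquad\textrm{and}\qquad\N(1)\lesssim|\{\mm\le C\}| .
\end{equation}
Tile $\R^d$ by unit cubes $Q$ and let $M_Q=\sup_Q(|V|+|B|)$. All norms on polynomials of bounded degree are
equivalent. Hence $M_Q\lesssim1$ if $\mm\le1$ somewhere in $Q$, and a bound for $M_Q$ implies a bound for
$\mm$ on $Q$. Further, if $x_Q$ is the centre of $Q$, then
$$
\widetilde A_k(x)=\sum_j(x-x_Q)_j\int_0^1B_{jk}\big(x_Q+s(x-x_Q)\big)\,s\,ds
$$
defines the same magnetic field as $A$. So $A=\widetilde A+\nabla\varphi_Q$ with a real polynomial $\varphi_Q$,
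and $\|\widetilde A\|_{C^1(Q)}\lesssim\sup_Q|B|$.

Fix a nonzero $\psi\in C_c^\infty((-1/2,1/2)^d)$. If $Q$ meets $\{\mm\le1\}$, then
$u_Q=e^{i\varphi_Q}\psi(\cdot-x_Q)$ satisfies $\|Lu_Q\|_2\lesssim\|u_Q\|_2$. These functions have disjoint
supports, which proves the first half of \eqref{unit}.

For the second half, we claim that there is $M$ such that
\begin{equation}\label{loc}
32\,\|u\|^2_{L^2(Q)}\le\|Lu\|^2_{L^2(Q)}+\sum_j\|\Pi_ju\|^2_{L^2(Q)}
\end{equation}
for all smooth $u$, whenever $M_Q>M$. Suppose not. After translations, there is a sequence of triples
$(A,V,u)$ on a fixed cube $Q$, with bounded degrees and $M_Q\to\infty$, such that $\|u\|_{L^2(Q)}=1$ and the
right-hand side of \eqref{loc} stays bounded. We pass to subsequences without comment. Since
$|\partial_j|u||\le|\Pi_ju|$, Rellich's theorem gives $|u|\to v\ne0$ in $L^2(Q)$. The identity
$$
B_{jk}|u|^2=2\im\big(\overline{\Pi_ju}\,\Pi_ku\big)-\partial_j\im(\bar u\,\Pi_ku)+\partial_k\im(\bar u\,\Pi_ju)
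$$
shows that $B|u|^2$ is bounded in the sense of distributions in $Q$. If $\sup_Q|B|\to\infty$, then
$B/\sup_Q|B|$ tends to a nonzero polynomial matrix $B^0$, and $B^0v^2=0$. This is impossible, because a nonzero
polynomial vanishes only on a null set.

So $B$ stays bounded and $\sup_Q|V|\to\infty$. After the change of gauge above we may assume that $A$ is bounded
on $Q$. Then $u$ is bounded in $H^1(Q)$, and $u\to u^0\neq0$ in $L^2(Q)$. Also $Vu=Lu+\sum_j\Pi_j(\Pi_ju)$ is
bounded in the sense of distributions. Dividing by $\sup_Q|V|$, we get $V^0u^0=0$ with a nonzero polynomial
$V^0$. This contradiction proves \eqref{loc}.

Let $U$ be the union of the cubes with $M_Q\le M$, so that $U\subset\{\mm\le C\}$. For $u\in C_c^\infty$ we have
$\sum_j\|\Pi_ju\|_2^2\le\re\langle Lu,u\rangle$. Summing \eqref{loc} over the remaining cubes gives
$$
32\,\|u\|^2_{L^2(\R^d\setminus U)}\le\|Lu\|_2^2+\|Lu\|_2\|u\|_2,
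$$
and this extends to $u\in\Dom L$. Now use \eqref{low} with $t=\tau$ and any finite $D\le\N(1)$. We have
$\|e_i\|_{L^2(\R^d\setminus U)}\le1/4$, so $\|R^N_\tau e_i\|_{L^2(U)}\ge1/4$. Thus
$D/16\le\int_UF\lesssim|U|$, and \eqref{unit} follows.
\end{proof}

\subsection{Estimates of the Laguerre and Dunkl semigroups}
Let $L$ be one of the operators of Section \ref{ssec:lag}. The kernel of $e^{-tL}$ is positive and symmetric.
For $s\ge0$, Mehler's formula gives
\begin{equation}\label{gau}
e^{-tL}\big(e^{-s|\cdot|^2/2}\big)(x)=(\cosh2t+s\sinh2t)^{-\nu_+}
\exp\Big(-\frac{|x|^2}2\cdot\frac{s\cosh2t+\sinh2t}{\cosh2t+s\sinh2t}\Big).
\end{equation}
Taking $s=0$, we see that the semigroup is sub-Markovian. It is therefore bounded analytic on $L^p$,
$1<p<\infty$, see \cite[Chapter 3]{Ou}.

\begin{lem}\label{lem:lag}
Let $1<p,q<\infty$. Then $\|e^{-tL}\|_{p\to q}$ decays exponentially as $t\to\infty$, and for $0<t\le1$,
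$$
\|e^{-tL}\|_{p\to q}\simeq\begin{cases}t^{-\nu_+(1/q-1/p)},&q<p,\\ t^{-\nu_-(1/p-1/q)},&p\le q.\end{cases}
$$
\end{lem}

\begin{proof}
Let $t\le1$. Integrating \eqref{gau} with $s=0$ gives $\|e^{-tL}\|_{\infty\to1}\simeq t^{-\nu_+}$. We also
have $\|e^{-tL}\|_{1\to\infty}\lesssim t^{-\nu_-}$. In the Dunkl case this follows from Mehler's formula and
the bound $E_k(x,y)\le e^{|x||y|}$ for the Dunkl kernel, see \cite{Ro}. In the Laguerre case the kernel is a
product of one-dimensional kernels $G^{\a_i}_t$, and \cite[Lemma 3.3]{NS3} gives
\begin{equation}\label{lk}
G_t^{\a_i}(x,y)\simeq\max(xy,t)^{-\a_i-1/2}\,t^{-1/2}
\exp\Big(-\frac{\tanh t}4(x+y)^2-\frac{\coth t}4(x-y)^2\Big).
\end{equation}
This is $\lesssim t^{-\a_i-1}$ if $\a_i\ge-1/2$, and $\lesssim t^{\a_i}$ if $\a_i<-1/2$. The upper bounds now
follow by interpolation. Factoring through $L^2$ and using the spectral gap gives the exponential decay.

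For the lower bounds, test on the Gaussian in \eqref{gau}, with $s=t$ if $q<p$ and $s=1/t$ if $p\le q$. This
gives the claim with $\nu_+$ in both cases. In the Laguerre setting with $p\le q$, modify the test function in
each variable with $\a_i<-1/2$, replacing the Gaussian factor by the indicator of
$I=(t^{-1/2},t^{-1/2}+t^{1/2})$. The measure of $I$ is $\simeq t^{-\a_i}$, and $G_t^{\a_i}\simeq t^{\a_i}$ on
$I\times I$ by \eqref{lk}. So this variable contributes the required factor $t^{\a_i(1/p-1/q)}$.
\end{proof}

\section{$L^p-L^q$ estimates}\label{sec:LpLq}

\subsection{Estimates in the general setting}
We need two standard consequences of the sectorial calculus, see \cite[Chapters 2 and 3]{Ha}. Let $N>\s$ be an
integer. The resolvent bound extends by a Neumann series to a sector, on both $X_0$ and $X_1$. So the Cauchy
integral of $z^\s(1+z)^{-N}$ shows that
\begin{equation}\label{Q}
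Q_{t,N}:=(tL)^\s R^N_t\quad\textrm{satisfies}\quad\|Q_{t,N}\|\lesssim1,\qquad L^{-\s}Q_{t,N}=t^\s R^N_t .
\end{equation}
Secondly, if the integral below converges absolutely in $X_0+X_1$, then $f\in\Dom L^{-\s}$ and
\begin{equation}\label{rep}
L^{-\s}f=\frac{\Gamma(N)}{\Gamma(\s)\Gamma(N-\s)}\int_0^\infty R^N_tf\,t^\s\,\frac{dt}t .
\end{equation}
To see this, apply $\zeta(L)$, where $\zeta(z)=z^N(1+z)^{-2N}$, to the right-hand side. By Fubini's theorem in
the Cauchy integral the result is $(z^{-\s}\zeta)(L)f$, and $L^{-\s}=\zeta(L)^{-1}(z^{-\s}\zeta)(L)$ by
definition.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Take $m$ and $\e$ from Lemma \ref{lem:conc} with $(\theta_1,\eta_1)=(\theta,\eta)$. Put $N=mn$ and
$$
u_j=2^{j\s}\omega(R^n_{2^j}),\qquad j\in\Z .
$$
The $u_j$ are positive, since $R_t$ is injective. The main task is to show that
\begin{equation}\label{goal}
\|L^{-\s}\|_{X\to Y}\simeq\|u\|_{\ell^c}.
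\end{equation}
By \eqref{om}, and by \eqref{Q} with $n$ in place of $N$, we have
$\|u\|_{\ell^\infty}\lesssim\|L^{-\s}\|_{X\to Y}$. So we may assume that $u$ is bounded. By Lemma
\ref{lem:pow} there are integers $z_j$ such that
$$
\omega(R^n_t)\le2^{-z_j\delta}\quad\textrm{for}\quad2^j\le t\le2^{j+1},\qquad u_j\simeq2^{j\s-z_j\delta}.
$$
On a set of indices $j$ with a common value of $z_j$, the $u_j$ are comparable to distinct terms of an increasing
geometric progression. Since $u$ is bounded, we conclude:
\begin{itemize}
\item[$(*)$] any nonempty set of indices with a common value of $z_j$ has a largest element $j_0$, and the sum
of the $u_j$ over this set is $\lesssim u_{j_0}$.
\end{itemize}

\noindent\textbf{Step 1: the upper bound in \eqref{goal}.}
Given $f\in X$, let
$$
\phi_z=\sum_k2^{-\e|k-z|}2^{-k\theta}K(2^k,f),\qquad z\in\Z,
$$
so that $\|\phi\|_{\ell^a}\lesssim\|f\|_X$. By \eqref{act} and \eqref{conc},
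\begin{equation}\label{blk}
2^{-l\eta}K(2^l,R^N_tf)\lesssim2^{-j\s}u_j\,\phi_{z_j}\,2^{-\e|l-z_j|},\qquad2^j\le t\le2^{j+1}.
\end{equation}
Put $U_z=\sum_{j:\,z_j=z}u_j$. Then $\|U\|_{\ell^c}\lesssim\|u\|_{\ell^c}$ by $(*)$, and
$$
2^{-l\eta}\int_0^\infty K(2^l,R^N_tf)\,t^\s\,\frac{dt}t\lesssim\sum_zU_z\phi_z2^{-\e|l-z|}.
$$
The case $l=0$ shows that the integral in \eqref{rep} converges absolutely, so $f\in\Dom L^{-\s}$. Taking
$\ell^b$ norms in $l$ and using H\"older's inequality, we get
$$
\|L^{-\s}f\|_Y\lesssim\|U\phi\|_{\ell^b}\le\|U\|_{\ell^c}\|\phi\|_{\ell^a}\lesssim\|u\|_{\ell^c}\|f\|_X .
$$

\noindent\textbf{Step 2: selection of scales.}
Let $u'_j=2^{j\s}\omega(R^N_{2^j})$ and $\gamma=(n-\s)/2$. Lemma \ref{lem:pow} gives
$$
u'_j\lesssim u_j\lesssim\sum_{i\ge0}2^{-2\gamma i}u'_{j-i}.
$$
For a bounded sequence $v\ge0$ write $v^*_j=\sup_{i\ge0}2^{-\gamma i}v_{j-i}$. Then $v\le v^*=v^{**}$ and
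$\|v^*\|_{\ell^c}\lesssim\|v\|_{\ell^c}$. The estimate above implies $u^*\le C_0(u')^*$ with some constant
$C_0$. Define
$$
G=\{j\in\Z:\ u'_j\ge u_j/(2C_0)\}.
$$
Then $u^*\le C(u\chi_G)^*+u^*/2$. As $u^*$ is finite, $\|u\|_{\ell^c}\lesssim\|u\|_{\ell^c(G)}$. For each value
taken by $z_j$ on $G$, keep only the largest $j\in G$ with this value, and call the resulting set $G_0$. By
$(*)$,
\begin{equation}\label{sel}
\|u\|_{\ell^c}\lesssim\|u\|_{\ell^c(G_0)},
\end{equation}
and the integers $z_j$, $j\in G_0$, are distinct.

\noindent\textbf{Step 3: the lower bound in \eqref{goal}.}
For $j\in G_0$ we have $\omega(R^N_{2^j})\simeq2^{-z_j\delta}$. So there are $k_j,l_j\in\Z$ and
$f_j\in X_0\cap X_1$ such that
\begin{equation}\label{test}
J(2^{k_j},f_j)\le2^{k_j\theta},\qquad2^{-l_j\eta}K(2^{l_j},R^N_{2^j}f_j)\gtrsim2^{-z_j\delta}.
\end{equation}
Comparing this with \eqref{conc}, we find that $|k_j-z_j|+|l_j-z_j|\lesssim1$. Hence each integer occurs a
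bounded number of times among the $k_j$, and likewise among the $l_j$.

Let $(\lambda_j)_{j\in G_0}$ be a finitely supported non-negative sequence, let $\epsilon_j$ be independent
random signs, and put
$$
f=\sum_j\epsilon_j\lambda_jQ_{2^j,N}f_j .
$$
By \eqref{KJ}, \eqref{Q} and \eqref{test},
$$
2^{-k\theta}K(2^k,f)\lesssim\sum_j\lambda_j\min\big(2^{-\theta(k-k_j)},2^{(1-\theta)(k-k_j)}\big),
$$
so $\|f\|_X\lesssim\|\lambda\|_{\ell^a}$ for every choice of signs. On the other hand,
$$
L^{-\s}f=\sum_j\epsilon_j\lambda_j2^{j\s}R^N_{2^j}f_j .
$$
Since $K(2^{l_j},\cdot)$ is a norm, averaging over all the signs except the $j$th gives
$$
\mathbb E\,2^{-l_j\eta}K(2^{l_j},L^{-\s}f)\ge\lambda_j2^{j\s-l_j\eta}K(2^{l_j},R^N_{2^j}f_j)\gtrsim\lambda_ju_j .
$$
Taking $\ell^b$ norms in $j$ and using Minkowski's inequality, we arrive at
$$
\|\lambda u\|_{\ell^b(G_0)}\lesssim\mathbb E\,\|L^{-\s}f\|_Y\lesssim\|L^{-\s}\|_{X\to Y}\|\lambda\|_{\ell^a}.
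$$
The norm of multiplication by $u$ from $\ell^a(G_0)$ to $\ell^b(G_0)$ equals $\|u\|_{\ell^c(G_0)}$. Together
with \eqref{sel} this proves \eqref{goal}.

\noindent\textbf{Step 4: conclusion.}
Let $v_j=2^{j\s}\|R^n_{2^j}\|_{X_{\theta,a_0}\to X_{\eta,b_0}}$. By \eqref{om}, Lemma \ref{lem:pow} and the
last assertion of Lemma \ref{lem:conc},
$$
u_j\lesssim v_j\lesssim2^{j\s}\sum_{i\ge0}2^{-in}\|R^N_{2^{j-i}}\|_{X_{\theta,a_0}\to X_{\eta,b_0}}
\lesssim\sum_{i\ge0}2^{-i(n-\s)}u_{j-i}.
$$
Thus $\|u\|_{\ell^c}\simeq\|v\|_{\ell^c}$, and (a) follows.

The first claim of (b) follows in the same way from the last part of Lemma \ref{lem:pow}. For the second claim,
note that $K(2^l,e^{-tL}f)\lesssim K(2^l,R^N_tf)$, because $(I+tL)^Ne^{-tL}$ is uniformly bounded on the couple.
Since $|\varrho|((2^j,2^{j+1}])\lesssim2^{j\s}$, we may integrate \eqref{blk} against $|\varrho|$ and finish as
in Step 1.

To prove (c), apply Lemma \ref{lem:conc} with the given $\theta_1,\eta_1$ and with $m$ so large that
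$mn>\kappa\s$. It gives
$$
2^{j\kappa\s}\|R^{mn}_{2^j}\|_{X_{\theta_1,a_1}\to X_{\eta_1,b_1}}\lesssim u_j^\kappa .
$$
Taking $\ell^{c/\kappa}$ norms and using (a) and \eqref{goal}, we get one of the two inequalities. The other
follows by exchanging the roles of the two sets of parameters.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $1/p=(1-\theta)/p_0+\theta/p_1$. By \cite[Theorems 5.3.1 and 5.5.1]{BL},
$$
(L^{p_0},L^{p_1})_{\theta,a}=L^{p,a}\qquad\textrm{and}\qquad
(L^{p_0}_{w_0},L^{p_1}_{w_1})_{\theta,p}=L^p_{w_0^{1-\theta}w_1^\theta},
$$
the first identity for $p_0\ne p_1$ and the second for finite $p_0,p_1$. Part (a) is then Theorem \ref{thm:gen}
with $a_0=p$ and $b_0=q$, and its last statement comes from Theorem \ref{thm:gen} (c). For (b), take
$\theta=\e/(1+2\e)$, $\eta=1-\theta$, $a=a_0=p$ and $b=b_0=q$.
\end{proof}

\subsection{Estimates in the Schr\"odinger, Laguerre and Dunkl settings}
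It remains to insert the bounds of Section \ref{sec:res} into Corollary \ref{cor}.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $q<p$ and $\Phi(t)=t^\s(t^\nu\N(1/t))^{1/r}$. Lemma \ref{lem:heat} (a), with $\Lambda=\s r+\nu+r$ and a
large $n>\s$, gives
$$
\Phi(t/\tau)\lesssim t^\s\|R^n_t\|_{p\to q}\lesssim\sum_{i\ge0}2^{-i}\Phi(2^{-i}t).
$$
Since $\N$ is monotone, the $\ell^c$ norms of both outer expressions along $t=2^j$ are comparable with
$\|\Phi\|_{L^c(dt/t)}$. The Lorentz space estimate now follows from Corollary \ref{cor} (a). For $a=p$ and
$b=q$ we have $c=r$, and
$$
\int_0^\infty t^{\s r+\nu}\N(1/t)\,\frac{dt}t=\frac1{\s r+\nu}\sum_js_j^{-\s r-\nu}.
$$

Next let $p\le q$. By Corollary \ref{cor} and Lemma \ref{lem:pow},
$\|L^{-\s}\|_{p\to q}\simeq\sup_{t>0}t^\s\|R_t^n\|_{p\to q}$. Lemma \ref{lem:heat} (b) with $\Lambda=\s$ bounds
this supremum from below by $\sup_{ts_1<\tau}t^\beta$, and from above by $\sup_{t>0}t^\beta(1+ts_1)^{-\s}$, up
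to constants. As $\beta\le\s$, item (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
For $q<p$, Theorem \ref{thm:sing} (a) and Lemma \ref{lem:pol} give
$$
\|L^{-\s}\|^r_{p\to q}\simeq\int_0^\infty t^{\s r+d/2}\N(1/t)\,\frac{dt}t
\simeq\int_0^\infty t^{\s r}\big|\{\mm\le1/t\}\big|\,\frac{dt}t\simeq\int_{\R^d}\mm^{-\s r}dx .
$$
Moreover, $s_1$ is the infimum of those $\lambda$ for which $\N(\lambda)>0$. Since $\mm$ is continuous, Lemma
\ref{lem:pol} shows that $s_1\simeq\inf\mm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
The operator $L$ is analytic on every couple $(L^{p_0},L^{p_1})$ with $1<p_0<p_1<\infty$. Its injectivity
follows from the exponential decay in Lemma \ref{lem:lag}. Let $\beta=\s-\nu_+(1/q-1/p)$ if $q<p$, and
$\beta=\s-\nu_-(1/p-1/q)$ if $p<q$. By Corollary \ref{cor} and Lemma \ref{lem:lag}, $L^{-\s}$ is bounded from
$L^{p,a}$ to $L^{q,b}$ if and only if $(2^{j\beta})_{j\le0}\in\ell^c$. This means that either $\beta>0$, or
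$\beta=0$ and $a\le b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
Y.\ Almog, B.\ Helffer,
\emph{On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent},
Comm.\ Partial Differential Equations 40 (2015), 1441--1466.

\bibitem{BD}
M.\ van den Berg, E.B.\ Davies,
\emph{Heat flow out of regions in $\R^m$},
Math.\ Z.\ 202 (1989), 463--482.

\bibitem{BL}
J.\ Bergh, J.\ L\"ofstr\"om,
\emph{Interpolation spaces. An introduction},
Springer, Berlin, 1976.

\bibitem{BT}
B.\ Bongioanni, J.L.\ Torrea,
\emph{Sobolev spaces associated to the harmonic oscillator},
Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ 116 (2006), 337--360.

\bibitem{BR}
L.\ Brasco, B.\ Ruffini,
\emph{Compact Sobolev embeddings and torsion functions},
Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire 34 (2017), 817--843.

\bibitem{BB}
D.\ Bucur, G.\ Buttazzo,
\emph{On the characterization of the compact embedding of Sobolev spaces},
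Calc.\ Var.\ Partial Differential Equations 44 (2012), 455--475.

\bibitem{CK}
M.\ Chatzakou, V.\ Kumar,
\emph{$L^p-L^q$ boundedness of Fourier multipliers associated with the anharmonic oscillator},
\texttt{arXiv:2004.07801}.

\bibitem{Co}
T.\ Coulhon,
\emph{Dimension \`a l'infini d'un semi-groupe analytique},
Bull.\ Sci.\ Math.\ 114 (1990), 485--500.

\bibitem{Fe}
C.\ Fefferman,
\emph{The uncertainty principle},
Bull.\ Amer.\ Math.\ Soc.\ 9 (1983), 129--206.

\bibitem{Ha}
M.\ Haase,
\emph{The functional calculus for sectorial operators},
Birkh\"auser, Basel, 2006.

\bibitem{HN}
B.\ Helffer, J.\ Nourrigat,
\emph{On the domain of a magnetic Schr\"odinger operator with complex electric potential},
\texttt{arXiv:1709.08542}.

\bibitem{KT}
M.\ Keel, T.\ Tao,
\emph{Endpoint Strichartz estimates},
Amer.\ J.\ Math.\ 120 (1998), 955--980.

\bibitem{Ko}
H.\ Komatsu,
\emph{The Sobolev-Besov imbedding theorem from the viewpoint of semi-groups of operators},
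S\'eminaire Goulaouic-Schwartz (1972--1973), Expos\'e no.\ 1.

\bibitem{NS1}
A.\ Nowak, K.\ Stempak,
\emph{Negative powers of Laguerre operators},
Canad.\ J.\ Math.\ 64 (2012), 183--216.

\bibitem{NS2}
A.\ Nowak, K.\ Stempak,
\emph{Sharp estimates of the potential kernel for the harmonic oscillator with applications},
Nagoya Math.\ J.\ 212 (2013), 1--17.

\bibitem{NS3}
A.\ Nowak, K.\ Stempak,
\emph{Sharp estimates for potential operators associated with Laguerre and Dunkl-Laguerre expansions},
arXiv preprint, 2014.

\bibitem{Ou}
E.M.\ Ouhabaz,
\emph{Analysis of heat equations on domains},
Princeton University Press, Princeton, 2005.

\bibitem{Ro}
M.\ R\"osler,
\emph{Generalized Hermite polynomials and the heat equation for Dunkl operators},
Comm.\ Math.\ Phys.\ 192 (1998), 519--542.

\bibitem{Sh}
Z.\ Shen,
\emph{Eigenvalue asymptotics and exponential decay of eigenfunctions for Schr\"odinger operators with magnetic
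fields},
Trans.\ Amer.\ Math.\ Soc.\ 348 (1996), 4465--4488.

\bibitem{Va}
N.Th.\ Varopoulos,
\emph{Hardy-Littlewood theory for semigroups},
J.\ Funct.\ Anal.\ 63 (1985), 240--260.

\bibitem{Ve}
I.E.\ Verbitsky,
\emph{Sublinear equations and Schur's test for integral operators},
in: 50 years with Hardy spaces, Oper.\ Theory Adv.\ Appl.\ 261, Birkh\"auser, 2018.

\bibitem{Yo}
A.\ Yoshikawa,
\emph{Fractional powers of operators, interpolation theory and imbedding theorems},
J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ 18 (1971), 335--362.

\end{thebibliography}
\end{document}
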